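\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\PE}{\mathop{\rm PE}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Z}{{\bf Z}}

\begin{document}

\title{\bf Large $N$ index of flavored Chern-Simons-matter theories\\ and Kaluza-Klein modes on Eschenburg spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We evaluate the large $N$ superconformal index, with all monopole sectors, for every circular $\N=3$ quiver built from $(1,k_a)$5-branes and D5-branes that are not all parallel. The result is an explicit plethystic exponential, and we bound the order at which finite $N$ corrections begin. We also evaluate the supergravity index of the dual tri-Sasakian space. The two agree to all orders once the 7D vector multiplets on its singular loci are included. This settles the comparison left open by Fujita and Tai for Eschenburg spaces, and proves the index conjecture of Imamura and Yokoyama for $\N=4$ Chern-Simons-matter theories.
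\end{abstract}

\section{Introduction}

The superconformal index is one of the finest tests of AdS$_4$/CFT$_3$, because it compares protected spectra charge by charge. Momentum along the M-theory circle is carried by monopole operators, so the test requires a sum over infinitely many flux sectors. Kim \cite{Kim} derived this sum for ABJM theory \cite{ABJM} and matched sectors of small flux with the graviton index of \cite{BBMR}.

Fujita and Tai \cite{FT} added $N_F$ flavors to the $\N=4$ Chern-Simons-matter (CSM) theory of $p$ NS5- and $q$ $(1,k)$5-branes. They proposed that the dual internal space is the Eschenburg space with labels $(qN_F,pN_F,kpq)$. They computed the index at zero flux for one arrangement of the branes. Since the space is inhomogeneous, they did not compare it with Kaluza-Klein (KK) modes.

Since then, volumes of tri-Sasakian duals have been reproduced from the $S^3$ partition function \cite{HKPT,GHP}. For the index, the closest results are the following. Imamura and Yokoyama \cite{IY1,IY2}, extending \cite{CLS}, conjectured that the unflavored $\N=4$ index counts gravitons together with 7D vector multiplets on the orbifold loci, and they checked many flux sectors. Cheon, Gang, Kim and Park \cite{CGKP} studied the flavored ABJM theory dual to $N^{0,1,0}/\Z_k$, and for $k=1$ reduced the agreement to that for ABJM theory. Eager and Schmude \cite{ES} expressed the supergravity index of a Sasaki-Einstein manifold through sheaf cohomology. The monopole sum factorizes at large $N$ \cite{Kim,IYY}, and its sectors have recently been related to the BMN matrix model \cite{KLP,CL}. To our knowledge, it has not been carried out for the theories of \cite{FT} or \cite{IY1}.

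In this note we carry it out for arbitrary charges, numbers and ordering of $(1,k_a)$5- and D5-branes. The answer is \eqref{main}--\eqref{single}. We treat each 5-brane as an integral operator, as is familiar on $S^3$ \cite{GHP,MP}. The main step is to show that this operator is diagonal in the slope basis of the elliptic Hall algebra \cite{BS}, except on the slope of the brane itself, where it is a vertex operator. On the gravity side, inhomogeneity causes no difficulty: the formula of \cite{ES} reduces to the Hilbert series of the cone and of a few surfaces in it.

The field theory result is proved starting from the standard localization formula. The gravity computation takes as input the KK spectra of \cite{ES,IY2} and the identification of 7D Wilson lines with linking numbers.

The plan is as follows. Section 2 defines the theories and states the result. Sections 3 and 4 compute the index from field theory and from gravity. Section 5 specializes to Eschenburg spaces, and section 6 concludes. Two appendices contain the finite $N$ estimate and the contour arguments.

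\section{Flavored circular $\N=3$ SCFT}

\subsection{Brane setup and index}

Place $r\ge1$ 5-branes of charges $(1,k_a)$ on a circle of D3-branes \cite{JT}. All labels are extended periodically to $a\in\Z$. The interval between branes $a$ and $a+1$ carries $U(N_a)$ at level $\kappa_a=k_{a+1}-k_a$, and contains $F_a$ D5-branes. Put
\begin{equation*}
N=\min_aN_a,\qquad N_F=\sum_{a=1}^rF_a,\qquad \hat F_a=F_a+N_{a-1}+N_{a+1}-2N_a .
\end{equation*}
We assume
\begin{equation}\label{assume}
N_F+\sum_a|\kappa_a|>0,\qquad\qquad 2\hat F_a+|\kappa_a|\ge0\quad\text{for all }a .
\end{equation}
The first condition says that the 5-branes are not all parallel. The second is automatic for equal ranks.

Let $w_a$, $b_a$ and $\mu_{a,l}$ be the topological, bi-fundamental and flavor fugacities, and set $\chi_a=\sum_l\mu_{a,l}$. A bar inverts every fugacity except $x$. We write $\PE[g]=\exp\sum_{n\ge1}g(\cdot^n)/n$. The index $I=\Tr(-)^Fx^{\epsilon+j}\cdots$ is given by \cite{Kim,IY1,CGKP}
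\begin{align}
I=\sum_{m_{a,i}\in\Z}\ \prod_{a=1}^r\frac1{N_a!}\oint&\prod_i\frac{dz_{a,i}}{2\pi iz_{a,i}}\,(w_az_{a,i}^{\kappa_a})^{m_{a,i}}
\prod_{i\ne j}{\sf V}\Big(\frac{z_{a,i}}{z_{a,j}},m_{a,i}-m_{a,j}\Big)\nonumber\\
\times&\prod_{i,j}{\sf H}\Big(\frac{b_az_{a-1,i}}{z_{a,j}},m_{a-1,i}-m_{a,j}\Big)\prod_{i,l}{\sf H}\Big(\frac{z_{a,i}}{\mu_{a,l}},m_{a,i}\Big),\label{index}
\end{align}
where the contours are unit circles and
\begin{equation*}
{\sf V}(z,m)=x^{-\frac{|m|}2}(1-x^{|m|}z),\quad
{\sf H}(z,m)=x^{\frac{|m|}2}\PE\big[\varphi\,x^{|m|}(z+z^{-1})\big],\quad
\varphi=\frac{\sqrt x}{1+x}.
\end{equation*}

\subsection{Closed formula}

For $\gamma=(m,n)\in\Z^2$ define
\begin{equation}\label{W}
W_a(\gamma)=w_a^m\,b_a^{\,n-k_am}\,x^{\frac12(\hat F_a|m|+|n-k_am|)},\qquad W(\gamma)=\prod_{a=1}^rW_a(\gamma).
\end{equation}
For integers $a<a'$ define
\begin{equation}\label{CD}
C_{aa'}=\delta_{k_a,k_{a'}}\prod_{j=a}^{a'-1}W_j(1,k_a),\qquad
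D_{aa'}=\chi_a\bar\chi_{a'}\prod_{j=a+1}^{a'}W_j(0,1).
\end{equation}
Thus $W$ is attached to a loop around the circle, while $C$ and $D$ are attached to segments ending on two parallel 5-branes.

Our main result is that, under \eqref{assume} and as power series in $\sqrt x$,
\begin{equation}\label{main}
I=\PE[I_{sp}]+{\mathcal O}\big(x^{\omega(N+1)}\big),\qquad
\omega=\min\Big\{1,\ \frac r2,\ \frac{N_F}2+\frac14\sum_a|\kappa_a|\Big\},
\end{equation}
with
\begin{equation}\label{single}
I_{sp}=\sum_{\gamma\ne0}W(\gamma)+\frac x{1-x^2}\sum_{a=1}^r\Big[1+\chi_a\bar\chi_a+\sum_{a'=a+1}^\infty\big(C_{aa'}+\bar C_{aa'}+D_{aa'}+\bar D_{aa'}\big)\Big].
\end{equation}
Since $\sum_a|\kappa_a|$ is even, $\omega$ is either $\frac12$ or $1$. For the flavored theories of \cite{FT} it is $1$.

\section{Index from field theory}

\subsection{Large $N$ matrix model}

We first factorize the index, following \cite{Kim,IYY}. At node $a$ the eigenvalues without flux form a unitary matrix $U_a$. Replace the $\Tr U_a^n$ by independent complex Gaussians of variance $n$, and allow any number of non-zero fluxes, keeping $\hat F_a$ fixed. Appendix A shows that this changes $I$ by ${\mathcal O}(x^{\omega(N+1)})$.

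Set $\varrho_a=\Tr U_a+\sum_{m_{a,i}\ne0}x^{|m_{a,i}|}z_{a,i}$. We have $|m-m'|=|m|+|m'|$ unless $mm'>0$. The argument of $\PE$, including the Gaussian weight, is therefore
\begin{equation*}
-\sum_{a,a'}\varrho_a{\sf M}_{aa'}\bar\varrho_{a'}+\varphi\sum_a(\varrho_a\bar\chi_a+\bar\varrho_a\chi_a)
\end{equation*}
plus terms involving only positive fluxes or only negative fluxes. Here
\begin{equation*}
{\sf M}=1-\varphi(\sigma+\sigma^{-1})=\frac{(1-\sqrt x\,\sigma)(1-\sqrt x\,\sigma^{-1})}{1+x},\qquad
\varphi^2{\sf M}^{-1}=\frac x{1-x^2}\sum_{j\in\Z}x^{\frac{|j|}2}\sigma^j,
\end{equation*}
and $\sigma$ is the cyclic shift matrix with $\sigma_{a-1,a}=b_a$. Shifting the Gaussian variables to $\varrho_a$ gives a product $I^0I^+I^-$. Each mode contributes $1/\det{\sf M}$ times the exponential of the stationary value. Using $\prod_n(1+x^n)=\PE[x/(1-x^2)]$, we get
\begin{equation}\label{I0}
I^0=\PE\Big[\sum_{n\ne0}W(0,n)+\frac x{1-x^2}\sum_{a=1}^r\Big(1+\chi_a\bar\chi_a+\sum_{a'>a}(D_{aa'}+\bar D_{aa'})\Big)\Big].
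\end{equation}
The substitution $(m,z)\to(-m,z^{-1})$ shows that $I^-=\overline{I^+}$.

To write $I^+$, let $Z=\{(m_i,z_i)\}_{i=1}^\ell$ be the positive fluxes and their holonomies at one node. Let $Y=\{(m'_j,y_j)\}$ be another such set. Put $|Z|=\sum_im_i$ and
\begin{equation*}
\langle Z,Y\rangle=\sum_{i,j}\min(m_i,m'_j),\qquad
G(Z,Y)=\sum_{i,j}\frac{x^{|m_i-m'_j|}-x^{m_i+m'_j}}{1-x^2}\,\frac{z_i}{y_j}.
\end{equation*}
It is useful to introduce two parameters $0<t,u<1$ with $tu=x^2$, and to write $s=\sqrt t$. Define
\begin{align}
\Delta(Z)&=u^{\langle Z,Z\rangle}\PE\big[\ell-(1+t)(1-u)G(Z,Z)\big],\label{Delta}\\
K(Z,Y)&=u^{-\langle Z,Y\rangle}\PE\big[s(1-u)\big(G(Z,Y)+G(Y,Z)\big)\big],\label{K}\\
\int DZ&=\sum_{\ell\ge0}\frac1{\ell!}\sum_{m_1,\dots,m_\ell\ge1}\oint\prod_i\frac{dz_i}{2\pi iz_i}\,\Delta(Z).\nonumber
\end{align}
The term $\ell$ cancels the constant term in \eqref{Delta}. Using $|m-m'|=m+m'-2\min(m,m')$ in the zero-point energy, the positive flux factor is
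\begin{equation}\label{Iplus}
I^+=\int\prod_{a=1}^rDZ_a\ \hat w_a^{|Z_a|}\,T(Z_a)^{\kappa_a}\,K(b_aZ_{a-1},Z_a),\qquad T(Z)=\prod_iz_i^{m_i},
\end{equation}
evaluated at
\begin{equation}\label{phys}
t=u=x,\qquad \hat w_a=w_ax^{\hat F_a/2}.
\end{equation}
We regard \eqref{Iplus} as a formal series in the $\hat w_a$, with $|b_a|=1$. Its coefficients are continuous in $(t,u)\in(0,1)^2$. We may thus take $t$ and $u$ algebraically independent over $\bf Q$, and return to \eqref{phys} at the end.

\subsection{Monopoles and shuffle algebra}

Represent $(m_i,z_i)$ by the \emph{string} of $m_i$ points
\begin{equation*}
z_i^-=z_ix^{m_i-1},\quad z_ix^{m_i-3},\quad\dots,\quad z_ix^{1-m_i}=z_i^+ .
\end{equation*}
Then $Z$ becomes a multiset of $|Z|$ points, and $T(Z)$ is their product. Similar sums over strings occur in the spectral theory of the $q$-boson system \cite{BCPS}. Introduce
\begin{equation}\label{zeta}
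\zeta(z)=\frac{(1-z/x^2)(1-uz)}{(1-z)(1-z/t)},\qquad S(z)=\zeta(sz)=S(1/z).
\end{equation}
As shown in Appendix B.1,
\begin{equation}\label{prod}
\Delta(Z)={\prod_{z,z'\in Z}}'\ \frac1{\zeta(z/z')},\qquad K(Z,Y)=\prod_{z\in Z}\prod_{y\in Y}S(z/y),
\end{equation}
where the prime omits linear factors that vanish identically. We will need the constants
\begin{equation*}
c_d=\frac{u^d(1-t^d)}{(1-x^{2d})(1-u^d)},\qquad \beta=c_1\zeta'(0)=1-\frac1t .
\end{equation*}
For a single point $\Delta=c_1$.

The shuffle product of symmetric rational functions is
\begin{equation*}
(f*g)(Z)=\sum_{Z=Z'\sqcup Z''}f(Z')\,g(Z'')\prod_{z'\in Z'}\prod_{z''\in Z''}\zeta(z'/z'').
\end{equation*}
Let $\A=\bigoplus_M\A_M$ be the algebra generated by the one-variable functions $e_n=z^n$, $n\in\Z$. Here $M$ is the number of variables. Multiplication by a power sum $\sum z^j$ is a derivation sending $e_n$ to $e_{n+j}$. Hence $\A_M$ is stable under multiplication by symmetric Laurent polynomials. We denote multiplication by $\sum z$ by $\rho$.

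We use the following known facts. The elliptic Hall algebra \cite{BS} has generators $P_\gamma$, $\gamma\in\Z^2\setminus0$, and collinear generators commute. Suppose that $\det(\gamma,\gamma')>0$, that one of $\gamma,\gamma'$ is primitive, and that the triangle $(0,\gamma,\gamma+\gamma')$ has no interior lattice point. Then
\begin{equation}\label{hall}
[P_{\gamma'},P_\gamma]=\frac{\theta_{\gamma+\gamma'}}{\alpha_1},
\end{equation}
where, for primitive $v$,
\begin{equation*}
\sum_{d\ge0}\theta_{dv}\xi^d=\exp\sum_{d\ge1}\alpha_dP_{dv}\xi^d,\qquad
\alpha_d=\frac{(1-x^{2d})(1-t^{-d})(1-u^{-d})}d .
\end{equation*}
The subalgebra generated by the $P_{m,n}$ with $m\ge1$ has a basis consisting of their products ordered by slope $n/m$ \cite{BS}. For generic parameters, $P_{1,n}\mapsto e_n$ identifies this subalgebra with $\A$ \cite{SV,Neg}.\footnote{In \cite{Neg} set $(q_1,q_2)=(x^{-2},u)$. The shuffle kernel used there is $1/\zeta(1/z)$, and the two algebras are identified by $f\mapsto f/\prod_{z\ne z'}\zeta(z/z')$.} The element $P_{m,n}$ becomes a function of $m$ variables of degree $n$.

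Three consequences follow by checking on the $e_n$:
\begin{itemize}
\item The derivation $[P_{0,1},\,\cdot\,]$ is $\rho$.
\item Multiplication by $T$ is the automorphism $P_{m,n}\mapsto P_{m,n+m}$.
\item The inversion $Z\to Z^{-1}$ is the anti-automorphism $P_{m,n}\mapsto P_{m,-n}$.
\end{itemize}
We order products so that slopes increase from left to right.

\subsection{Action of a 5-brane}

Define $(Kf)(Z)=\int DY\,K(Z,Y)f(Y)$. For $f\in\A$ this has one component for each value of $|Z|$. We determine $K$ in three steps. In operator equations an element of $\A$ stands for left $*$-multiplication.

\paragraph{The vacuum.} On the unit of $\A$, the operator $K$ gives $E=\sum_M1_M$, where $1_M$ is the constant function of $M$ variables. Consider the form $c_1\prod_{z\in Z}S(z/\eta)\,d\eta$. Its residues at $\eta=z/s$ and $\eta=sz$ are
\begin{equation*}
-\frac zs\prod_{z'\ne z}\zeta(z/z')\qquad\text{and}\qquad sz\prod_{z'\ne z}\zeta(z'/z).
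\end{equation*}
By expansion at infinity, the residues add up to $s\beta\sum z$. Therefore
\begin{equation}\label{Erec}
(1-t)\,\rho E=e_1*E-t\,E*e_1 .
\end{equation}
This recursion fixes $E$ from its $M=0$ term, since one can divide by $\sum z$.

Try $E'=\exp_*\sum_da_dP_{d,0}$. By \eqref{hall}, $[P_{j,1},P_{d,0}]=P_{j+d,1}$ for $j\ge0$. Let $\xi$ denote the shift $P_{j,1}\mapsto P_{j+1,1}$ and put $A(\xi)=\exp\sum_da_d\xi^d$. Then $P_{j,1}E'=E'\,A(\xi)P_{j,1}$. So $E'$ solves \eqref{Erec} provided $(1-t)(A-1)=\xi A-t\xi$, that is, $A=(1-t-t\xi)/(1-t-\xi)$. We conclude that
\begin{equation}\label{E}
E=\exp_*\sum_{d\ge1}J_d,\qquad J_d=\frac{1-t^d}{d\,(1-t)^d}\,P_{d,0}.
\end{equation}
In particular $1_M\in\A_M$. Formulas of this kind are known from \cite{FHHSY,Neg}, and we have rederived this one to fix the normalization.

\paragraph{Non-zero slopes.} A residue computation, given in Appendix B.3, shows that every component of $Kf$ lies in $\A$, and that
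\begin{align}
Ke_n&=s^{-n}e_nK\qquad(n<0),\label{w1}\\
Ke_0&=(e_0+c_1)K,\label{w2}\\
K(e_1+\beta\rho)&=(s^{-1}e_1+s\beta\rho)K.\label{w3}
\end{align}
We claim that
\begin{equation}\label{neg}
KP_{m,n}=s^{-n}P_{m,n}K\qquad(m\ge1,\ n<0).
\end{equation}
For $m=1$ this is \eqref{w1}. For $m\ge2$, put $\gamma=(m,n)$. Among lattice points $\gamma'=(m',n')$ with $0<m'<m$ lying strictly above the line through $0$ and $\gamma$, choose one closest to that line. The triangle $(0,\gamma',\gamma)$ has no lattice point in its interior or in the interior of the two sides meeting at $\gamma'$. Hence $\theta_\gamma=\alpha_1[P_{\gamma'},P_{\gamma-\gamma'}]$.

The vector $\gamma-\gamma'$ has negative slope. The vector $\gamma'$ either has negative slope or equals $(1,0)$, and in the latter case the constant in \eqref{w2} drops out of the commutator. By induction $K\theta_\gamma=s^{-n}\theta_\gamma K$. Finally, $\theta_\gamma$ is a non-zero multiple of $P_\gamma$ plus products of shorter generators of the same slope. This proves \eqref{neg}.

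Inversion preserves both $\Delta$ and $K$. It turns \eqref{neg} into
\begin{equation}\label{pos}
K(f*P_{m,n})=s^n\,(Kf)*P_{m,n}\qquad(n>0).
\end{equation}

\paragraph{Zero slope.} For $d\ge1$, \eqref{hall} gives $\alpha_1[e_1,P_{d,-1}]=\theta_{d+1,0}$ and $\alpha_1[\rho,P_{d,-1}]=\theta_{d,0}$. Taking the commutator of the relations \eqref{w3} and \eqref{neg}, we find
\begin{equation*}
K(\theta_{d+1,0}+\beta\theta_{d,0})=(\theta_{d+1,0}+t\beta\theta_{d,0})K .
\end{equation*}
This also holds for $d=0$, by \eqref{w2} and $\alpha_1c_1=(t-1)\beta$. So $\Theta(\xi)=\sum_d\theta_{d,0}\xi^d$ obeys
\begin{equation*}
K\,\Theta(\xi)=\frac{1+t\beta\xi}{1+\beta\xi}\,\Theta(\xi)\,K .
\end{equation*}
Taking the logarithm, $K$ shifts $P_{d,0}$ by $(-\beta)^d(1-t^d)/(d\alpha_d)$. Equivalently,
\begin{equation}\label{zero}
KJ_d=\Big(J_d+\frac{c_d}d\Big)K .
\end{equation}

A basis element has the form $R_-*g(J_d)*R_+$, where $R_-$ and $R_+$ contain the negative and the positive slopes. Combining \eqref{E} and \eqref{neg}--\eqref{zero}, we arrive at
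\begin{equation}\label{diag}
K\big(R_-*g(J_d)*R_+\big)=s^{\deg R_+-\deg R_-}\ R_-*e^{\sum_dJ_d}\,g\Big(J_d+\frac{c_d}d\Big)*R_+ .
\end{equation}

\subsection{Sum over monopole sectors}

Let ${\mathcal H}_M$ be the $L^2$ space of configurations with $|Z|=M$ and $|z_i|=1$. The measure is positive and finite by \eqref{Delta}. The kernel \eqref{K} is real analytic on a finite union of tori, so its Fourier series converges absolutely. Each block of $K$ is therefore trace class, and traces are given by integrating kernels. Since $\kappa_a=k_{a+1}-k_a$, \eqref{Iplus} becomes
\begin{equation}\label{trace}
I^+=\Tr\,(O_1\cdots O_r),\qquad O_a=T^{k_a}\,b_a^{\deg}\,K\,T^{-k_a}\,\hat w_a^M .
\end{equation}

Elements of $\A_M$ have no poles on the tori (Appendix B.2). They embed in ${\mathcal H}_M$, because the torus with all $m_i=1$ is Zariski dense. Since $1_M\in\A_M$, they include all symmetric Laurent polynomials. These are closed under complex conjugation, as $\bar Z=Z^{-1}$ as multisets. They also separate configurations, because a point of largest modulus is the end of a longest string, which can be removed. By the Stone-Weierstrass theorem, $\A_M$ is dense in ${\mathcal H}_M$.

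By \eqref{diag}, $O_a$ acts on the basis as follows. It first rescales each generator $P_{m,n}$ by
\begin{equation*}
W_a(m,n)=\hat w_a^m\,b_a^{\,n-k_am}\,s^{|n-k_am|},
\end{equation*}
which reduces to \eqref{W} at \eqref{phys}. It then applies the vertex operator of \eqref{diag} to the factor of slope $k_a$.

For $\Lambda\ge\max|k_a|$, the span of products with slopes in $[-\Lambda,\Lambda]$ is thus invariant. It is finite dimensional for each $M$, and the union over $\Lambda$ is dense. The trace of a trace class operator is the limit of its traces on such subspaces. Consequently \eqref{trace} is a product of single-oscillator traces, one for each $P_\gamma$ with $m\ge1$.

If the slope of $\gamma$ differs from every $k_a$, the oscillator gives $1/(1-W(\gamma))$. Otherwise $\gamma=d(1,k)$. Put $J=T^kJ_d$, $\varepsilon_a=\delta_{k_a,k}$ and $y_a=W_a(1,k)^d$, so that
\begin{equation*}
(O_ag)(J)=e^{\varepsilon_aJ}\,g\big(y_a(J+\varepsilon_ac_d/d)\big).
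\end{equation*}
The trace of an operator $g(J)\mapsto e^{\lambda J}g(yJ+\lambda')$ is
\begin{equation*}
\sum_{n\ge j\ge0}\binom nj\,y^{n-j}\frac{(\lambda\lambda')^j}{j!}=\frac1{1-y}\exp\frac{\lambda\lambda'}{1-y}.
\end{equation*}
In words, it is $1/(1-y)$ times the prefactor evaluated at the fixed point of the affine map. For $O_1\cdots O_r$ the prefactor is $\exp\sum_{a=1}^r\varepsilon_aJ^{(a)}$, where $J^{(a+1)}=y_a(J^{(a)}+\varepsilon_ac_d/d)$. The fixed point is the periodic solution
\begin{equation*}
J^{(a')}=\frac{c_d}d\sum_{a<a'}\varepsilon_a\,y_a\cdots y_{a'-1}.
\end{equation*}
Multiplying over all oscillators, we obtain
\begin{equation}\label{Iplusfinal}
I^+=\PE\Big[\sum_{m\ge1}\sum_{n\in\Z}W(m,n)+c_1\sum_{a=1}^r\sum_{a'>a}C_{aa'}\Big].
\end{equation}
By continuity this holds at \eqref{phys}, where $c_1=x/(1-x^2)$. Together with \eqref{I0} and $I^-=\overline{I^+}$, this proves \eqref{main} and \eqref{single}.

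\section{Index from gravity dual}

\subsection{HyperK\"ahler cone}

Let $v_1,\dots,v_\nu$ be the distinct 5-brane charges, with $(0,1)$ for a D5-brane, and let $n_i$ be their multiplicities. The M2-branes probe \cite{JT,FT}
\begin{equation*}
X={\rm Cone}(\M_7)={\bf H}^\nu/\!/\!/\,{\rm Ker}\big(U(1)^\nu\to U(1)^2\big),
\end{equation*}
where the matrix of the map has columns $n_iv_i$. Write $(A_i,B_i)$ for the $i$-th quaternion, each component having $R$-charge $\frac12$.

The complex moment map equations are solved by $A_iB_i=n_i\det(v_i,\boldsymbol\mu)$. Here $\boldsymbol\mu\in{\bf C}^2$ is the moment map of the remaining $U(1)^2$. An invariant monomial has charges $n_i\det(v_i,\gamma)$ for some $\gamma\in\Z^2$. So the coordinate ring is free over ${\bf C}[\boldsymbol\mu]$, with one generator of $R$-charge $\frac12\sum_in_i|\det(v_i,\gamma)|$ for each $\gamma$ (see \cite{BD,GHP}). This is the power of $x$ in $W(\gamma)$, and the rest of $W(\gamma)$ is a character of $U(1)^2$.

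On the surface $\Sigma_i=\{A_i=B_i=0\}$, only $\gamma\in\Z v_i$ and one component of $\boldsymbol\mu$ survive. Thus
\begin{equation*}
\Sigma_i={\bf C}^2/\Z_{L_i},\qquad L_i=\sum_jn_j|\det(v_j,v_i)|.
\end{equation*}
The Hilbert series of $X$, and the sum of those of the $\Sigma_i$, are
\begin{equation}\label{hilb}
H_X=\frac1{(1-x)^2}\sum_{\gamma\in\Z^2}W(\gamma),\qquad H_\Sigma=\frac1{1-x}\sum_{i=1}^\nu\sum_{d\in\Z}W(dv_i).
\end{equation}

If two quaternions vanish, the moment map equations force all of them to vanish. The $\Sigma_i$ therefore meet only at the tip. Away from the tip, $X$ has transverse singularity ${\bf C}^2/\Z_{n_i}$ along $\Sigma_i$ and is smooth elsewhere. The $U(1)^2$ action is locally free outside the $\Sigma_i$, and has a circle stabilizer along each of them. Finally, $b_2(\M_7)=\nu-2$ \cite{Bi}.

\subsection{Bulk modes}

Let ${\mathcal Z}=(X\setminus0)/{\bf C}^*_R$ be the twistor space. Let ${\mathcal O}(j)$, $j\in\frac12\Z$, be the sheaf of functions of $R$-charge $j$. By Kodaira-Nakano vanishing, the single-particle index of Eager and Schmude (eqs.~(2.3) and (2.4) of \cite{ES}) can be written with $U(1)^2$-equivariant Euler characteristics on $\mathcal Z$:
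\begin{align}
(1-x^2)I_{bulk}=\sum_{j>0}x^j\Big[&\chi({\mathcal O}(j))-\chi(\Omega^2_{\mathcal Z}(j))\nonumber\\
&+x^2\chi(\Omega^1_{\mathcal Z}(j))-x^2\chi(\Omega^3_{\mathcal Z}(j))\Big]-b_2(\M_7)\,x^2 .\label{ES}
\end{align}
The last term comes from the Betti multiplets. When $\M_7$ is an orbifold we use \eqref{ES} with orbifold forms for the untwisted sector. For $S^7/\Gamma$ this is the usual projection onto invariant modes.

To evaluate \eqref{ES}, consider on $X\setminus0$ the complex
\begin{equation*}
0\longrightarrow{\mathcal O}^2\stackrel{d\boldsymbol\mu}{\longrightarrow}\Omega^1_X\longrightarrow{\mathcal O}^2\longrightarrow0,
\end{equation*}
whose second map is contraction with the two holomorphic Killing vectors. It is exact wherever the action is locally free.

Near $\Sigma_i$, use Darboux coordinates $(A,B,\phi,\pi)$ on an orbifold chart, with moment maps $AB$ and $\pi$. The $(\phi,\pi)$ part of the complex is exact. The remaining part is $1\mapsto B\,dA+A\,dB$ followed by $(dA,dB)\mapsto(A,-B)$, which is the Koszul resolution of ${\mathcal O}_{\Sigma_i}$. In equivariant K-theory we therefore have
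\begin{equation*}
[\Omega^1_X]=2+2x-[\Sigma],\qquad[\Sigma]=\sum_i[{\mathcal O}_{\Sigma_i}].
\end{equation*}
The Euler sequence gives $[\Omega^1_{\mathcal Z}]=[\Omega^1_X]-1$. The symplectic form has $R$-charge $1$, so $[T_X]=x^{-1}[\Omega^1_X]$ and $[\Omega^3_{\mathcal Z}]=x^2$. Since $\Omega^2_{\mathcal Z}=\Omega^3_{\mathcal Z}\otimes T_{\mathcal Z}$,
\begin{equation*}
[\Omega^1_{\mathcal Z}]=1+2x-[\Sigma],\qquad[\Omega^2_{\mathcal Z}]=2x+x^2-x[\Sigma].
\end{equation*}

The sum \eqref{ES} now involves only $\chi({\mathcal O}(j))$ with $j>-2$ and $\chi({\mathcal O}_{\Sigma_i}(j))$ with $j>-1$. The canonical bundles of $\mathcal Z$ and of $(\Sigma_i\setminus0)/{\bf C}^*_R$ are ${\mathcal O}(-2)$ and ${\mathcal O}(-1)$. By Kodaira vanishing, these Euler characteristics just count holomorphic functions. Removing the $j=0$ terms, $\sum_{j>0}x^j\chi$ equals
\begin{equation*}
\begin{array}{llll}
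H_X-1&\text{for }{\mathcal O},\qquad&(1+2x)H_X-H_\Sigma-1+\nu&\text{for }\Omega^1_{\mathcal Z},\\[1mm]
(2x+x^2)H_X-xH_\Sigma&\text{for }\Omega^2_{\mathcal Z},\qquad&x^2H_X&\text{for }\Omega^3_{\mathcal Z}.
\end{array}
\end{equation*}
With $b_2=\nu-2$, the right side of \eqref{ES} becomes $(1-x^2)\big[(1-x)^2H_X-1\big]+x(1-x)H_\Sigma$. Hence
\begin{equation}\label{bulk}
I_{bulk}=\sum_{\gamma\ne0}W(\gamma)+\frac x{1-x^2}\sum_{i=1}^\nu\sum_{d\in\Z}W(dv_i).
\end{equation}
For $\nu=2$ this reproduces eqs.~(60) and (63) of \cite{IY1}.

\subsection{Modes on singular loci}

The locus $AdS_4\times S^3/\Z_{L_i}$ carries a 7D $SU(n_i)$ vector multiplet. As in \cite{CGKP}, we use the spectrum of \cite{IY2}. According to it, one Abelian multiplet on $AdS_4\times S^3$ has index $\frac x{1-x^2}\sum_{P\in\Z}x^{|P|/2}z^P$. Here $z$ is defined by $W(v_i)=(\sqrt x\,z)^{L_i}$.

Label the branes of charge $v_i$ by $A=1,\dots,n_i$. Turn on gauge fugacities $\tau_A$ and a Wilson line ${\rm diag}(e^{2\pi il_A/L_i})$. The $\Z_{L_i}$ projection gives
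\begin{equation}\label{tw}
I_i=\frac x{1-x^2}\Big[\sum_{A,B}\frac{\tau_B}{\tau_A}\sum_{P\in l_B-l_A+L_i\Z}x^{\frac{|P|}2}z^P-\sum_{d\in\Z}W(dv_i)\Big].
\end{equation}
The subtraction removes the overall $U(1)$, so $I_i=0$ when $n_i=1$.

We take the $l_A$ to be the linking numbers, extending the identifications of \cite{IY1,HLT,FT}. They are conveniently defined on the universal cover of the circle. For a D5-brane at node $a$ with fugacity $\mu$, set $l=a$ and $\tau=\mu^{-1}z^{-a}b_1\cdots b_a$. For branes $a<a'$ of the same charge $(1,k)$, define $l$ and $\tau$ by
\begin{equation*}
l_{a'}-l_a=\sum_{j=a}^{a'-1}\big(\hat F_j+|k-k_j|\big),\qquad C_{aa'}=\frac{\tau_{a'}}{\tau_a}(\sqrt x\,z)^{l_{a'}-l_a}.
\end{equation*}
In both cases one turn increases $l$ by $L_i$ and leaves $\tau$ unchanged. Moreover $l$ is non-decreasing, because the triangle inequality and \eqref{assume} give $l_{a'}-l_a\ge\sum_j(\hat F_j+\frac12|\kappa_j|)\ge0$.

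The first term in \eqref{tw} is then a sum over ordered pairs of parallel branes on the cover, modulo a common turn. For $(1,k)$5-branes, the pairs with $a=a'$, $a<a'$ and $a>a'$ give the terms $1$, $C$ and $\bar C$ of \eqref{single}. For D5-branes they give $\chi_a\bar\chi_a$, $D$ and $\bar D$. The second term in \eqref{tw} cancels the second term in \eqref{bulk}. We conclude that, with all fugacities,
\begin{equation}\label{match}
I_{sp}=I_{bulk}+\sum_{i=1}^\nu I_i .
\end{equation}
If no two 5-branes are parallel, $\M_7$ is smooth and supergravity alone gives the whole index. For equal ranks, $N_F=0$ and $k_a\in\{0,k\}$, equations \eqref{main} and \eqref{match} establish the conjecture of \cite{IY1}.

\section{Eschenburg space}

The theories of \cite{FT} have equal ranks, $k\ge1$, and
\begin{equation*}
v_i=(1,0),\,(1,k),\,(0,1),\qquad n_i=p,\,q,\,N_F,\qquad L_i=kq+N_F,\ kp+N_F,\ p+q .
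\end{equation*}
With $g=\gcd(qN_F,pN_F,kpq)$, the space $\M_7$ is a $\Z_g$ quotient of the Eschenburg orbifold with labels $(qN_F,pN_F,kpq)/g$. It is smooth only for $p=q=N_F=1$.

Set all fugacities except $x$ to one, and put $x_i=x^{L_i/2}$. Summing over the six cones bounded by $\pm v_i$, we find
\begin{equation}\label{lattice}
\sum_{\gamma\ne0}W(\gamma)=\frac{2x_1}{(1-x_3)(1-x_1)}+\frac{2\sum_{j=1}^kx^{\frac12(pj+q(k-j)+N_F)}}{(1-x_1)(1-x_2)}+\frac{2x_3}{(1-x_2)(1-x_3)} .
\end{equation}
As $x\to1$ this behaves like
\begin{equation*}
\frac{16}{(1-x)^2}\,\frac{N_F+k(p+q)}{L_1L_2L_3}=\frac{16}{(1-x)^2}\,\frac{vol(\M_7)}{vol(S^7)},
\end{equation*}
with the volume used in \cite{FT}.

For the smooth Eschenburg spaces with labels $(1,1,k)$, put $y=x^{(k+1)/2}$. The complete answer is
\begin{equation}\label{smooth}
I_{sp}=\frac{2(x+y)}{(1-x)(1-y)}+\frac{2ky}{(1-y)^2}+\frac x{1-x^2}\Big(\frac{1+x}{1-x}+2\,\frac{1+y}{1-y}\Big).
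\end{equation}
At $k=1$ the space is $N^{0,1,0}$, and $I_{sp}=9x/(1-x)^2=9x+18x^2+27x^3+\cdots$. These three coefficients agree with eq.~(2.13) of \cite{CGKP}, which comes from harmonic analysis. For $k>1$ the space is inhomogeneous.

The arrangement studied in \cite{FT} has $p=q$, alternating branes, and $F$ flavors at every node. In this case
\begin{equation}\label{alt}
I_{sp}=\sum_{\gamma\ne0}W(\gamma)+\frac{2qx}{1-x^2}\Big(\frac{1+x^{F+k/2}}{1-x^{F+k/2}}+F^2\,\frac{1+\sqrt x}{1-\sqrt x}\Big).
\end{equation}
The limit $k\to\infty$ gives the zero flux matrix integral of \cite{FT}.\footnote{The flavor exponent ${\mathcal K}_n$ printed there is four times ours, because the source vector $p_n$ carries an extra factor $2$. The coefficient $2qF^2$ in \eqref{alt} is the number of mesons $\tilde QQ$.}

Finally, the neutral part of \eqref{single} at order $x$ is $(p+q+N_F)x$, which counts Abelian current multiplets. In \eqref{match}, two of them come from isometries, one from the Betti multiplet, and $(p-1)+(q-1)+(N_F-1)$ from the singular loci. Fujita and Tai observed that $b_2(\M_7)=1$ gives too few gauge fields for their di-baryons. The additional gauge fields are those on the singular loci.

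\section{Conclusion}

We have summed all monopole sectors of the large $N$ index of flavored circular $\N=3$ quivers. The result agrees with the KK index of the dual tri-Sasakian space, including its twisted sectors. For the Eschenburg duals of \cite{FT}, the agreement holds at finite $N$ at all orders below $x^{N+1}$.

Some questions remain. We have not computed the leading finite $N$ correction, which should come from wrapped M5-branes. The Wilson lines of section 4.3 were read off from the brane ordering and not derived from the three-form potential. Formula \eqref{single} also has an evident $SL(2,\Z)$-covariant extension to arbitrary 5-brane charges, which our proof does not cover.

\appendix

\section{Finite $N$ corrections}

Fix a flux sector. At node $a$, let $\ell_a$ be the number of non-zero fluxes and let $M_a=\sum_i|m_{a,i}|$. For $j\ge1$, let $\ell^\pm_{a,j}$ count the $i$ with $\pm m_{a,i}\ge j$. The zero-point energy in \eqref{index} is
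\begin{equation*}
\epsilon_0=\frac12\sum_a\hat F_aM_a+\frac12\sum_{a,j,\pm}\big(\ell^\pm_{a,j}-\ell^\pm_{a-1,j}\big)^2 .
\end{equation*}
Give $x$ degree $1$ and $z_{a,i}$ degree $\frac14{\rm sgn}(\kappa_am_{a,i})$. A term which survives the integrals over the flux-carrying $z_{a,i}$ has degree equal to its power of $x$.

By \eqref{assume}, the product of $x^{\epsilon_0}$ and the Chern-Simons factor has degree at least
\begin{equation}\label{est}
\sum_a\Big(\frac{\hat F_a}2+\frac{|\kappa_a|}4\Big)M_a+\frac12\sum_a|M_a-M_{a-1}|\ \ge\ \omega M_{\min}+(M_{\max}-M_{\min})\ \ge\ \omega M_{\max}.
\end{equation}
Absorb the Vandermonde factor of $U_a$ into the Haar measure of $U(N_a-\ell_a)$. Every remaining letter has non-negative degree, and every letter containing some $U_a$ has degree at least $\frac12$. By \eqref{est}, only finitely many sectors contribute at each order in $x$. A sector with $\ell_a>N_a$, which is absent at finite rank, starts at order $\omega(N+1)$ or higher.

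Consider a monomial in $\Tr U^n$ and $\Tr U^{-n}$ on $U(N')$. Its Haar and Gaussian averages agree unless its total degrees in $U$ and in $U^{-1}$ both exceed $N'$ \cite{DE}. A letter contains $U_a$ at most once and $U_a^{-1}$ at most once, and it contains both only if $r=1$. A discrepancy at node $a$ therefore costs an extra degree of at least $\min(1,\frac r2)(N_a-\ell_a+1)$. Since $M_{\max}\ge\ell_a$, its total degree is at least
\begin{equation*}
\omega\ell_a+\omega(N_a-\ell_a+1)\ge\omega(N+1).
\end{equation*}

\section{Integrals over strings}

\subsection{Product formulas}

Take two strings of lengths $m,m'$, whose centers have ratio $z$. Let $d$ run over $|m-m'|,|m-m'|+2,\dots,m+m'-2$. There are $\min(m,m')$ values, and $\sum_d(d+1)=mm'$. The sum $g=\sum_dx^d$ is the coefficient appearing in $G$.

Put $f_v(y)=(1-vy/x^2)/(1-vy)$, and let $y$ run over the $mm'$ ratios of points of the two strings. The Clebsch-Gordan rule gives
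\begin{equation}\label{CG}
\prod_yf_v(y)=\prod_d\frac{1-vzx^{-d-2}}{1-vzx^d}=\prod_d\big(-vzx^{-d-2}\big)\frac{1-x^{d+2}/(vz)}{1-vzx^d}.
\end{equation}
Hence
\begin{equation*}
\prod_yx^2f_v(y)f_v(1/y)=(v/x)^{2\min(m,m')}\PE\big[(v-x^2/v)\,g\,(z+z^{-1})\big].
\end{equation*}
Since $S(y)=x^2f_s(y)f_s(1/y)$, this gives $K$ in \eqref{prod}. Since $1/\zeta=f_u/f_1$, it also gives the part of $\Delta$ coming from distinct strings. For a single string, \eqref{CG} at $z=1$ with the vanishing factor omitted gives $u^m\PE[1-(1+t)(1-u)g]$. This completes the proof of \eqref{prod}.

\subsection{Poles and contours}

For a string with ends $y^\pm$, the products over its points telescope:
\begin{equation}\label{tele}
\prod_y\zeta\Big(\frac\eta y\Big)=\frac{(1-\frac\eta{x^2y^-})(1-\frac{u\eta}{y^+})}{(1-\frac\eta{y^+})(1-\frac\eta{ty^-})},\qquad
\prod_y\zeta\Big(\frac y\eta\Big)=\frac{(1-\frac{y^+}{x^2\eta})(1-\frac{uy^-}\eta)}{(1-\frac{y^-}\eta)(1-\frac{y^+}{t\eta})}.
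\end{equation}

In $({\bf C}^*)^M$, an element $f\in\A_M$ has poles only where two variables have ratio $t$, since the poles at coinciding variables cancel by symmetry. As $t$ is not a power of $x$, $f$ can be restricted to strings. Its poles then lie at $z_i/z_j=tx^d$ with $d\in\Z$. We claim that $d\ge|m_i-m_j|$.

Because $\zeta(x^2)=0$, only the outer ends contribute to a left product:
\begin{equation}\label{left}
(e_n*f)(Z)=\sum_i(z_i^+)^n\,f(Z\setminus z_i^+)\prod_{z\in Z\setminus z_i^+}\zeta(z_i^+/z).
\end{equation}
Iterating \eqref{left} never moves an inner end. By \eqref{tele}, a pole involving $t$ arises only when a point of string $i$ equals $tz_j^-$. This requires $d\ge m_j-m_i$. The same argument applied to $f(Z^{-1})\in\A$ gives $d\ge m_i-m_j$, which proves the claim.

By \eqref{Delta} and \eqref{K}, the poles of $\Delta$ and $K$ obey a similar bound. In all three cases there is no pole when the ratio of two centers has modulus between $x^{|m-m'|}$ and $x^{-|m-m'|}$, ends included.

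We may therefore move all centers, in both $Z$ and $Y$, through the circles $|z_i|=x^{-\vartheta(m_i-1)}$ with $0\le\vartheta\le1$. This continues $Kf$ analytically. At $\vartheta=1$ every inner end lies on the unit circle. The advantage of this contour is that it is preserved when an outer end is added or removed.

\subsection{Residue computation}

The argument below is modeled on kernel identities for Ruijsenaars operators \cite{KNS}. We work at $\vartheta=1$ with generic $Z$. Insert \eqref{left} into $K(e_n*f)$, call the removed point $\eta$, and call the remaining configuration $Y$. By \eqref{prod},
\begin{equation*}
\Delta(Y\cup\eta)\,K(Z,Y\cup\eta)\prod_{y\in Y}\zeta(\eta/y)=c_1\,\Delta(Y)K(Z,Y)\,\Phi(\eta),\qquad
\Phi(\eta)=\frac{\prod_{z\in Z}\zeta(sz/\eta)}{\prod_{y\in Y}\zeta(y/\eta)}.
\end{equation*}

There are two cases. If $\eta$ was a string of length one, it is integrated over the unit circle, and the choice of this string turns $1/\ell!$ into $1/(\ell-1)!$. Otherwise $\eta=y_j^+/x^2$ for some string $j$ of $Y$. Omitting the vanishing factor then amounts to taking the residue of $\Phi\,d\eta/\eta$ at that point. Each term is regular on the contour, since $\Delta(Y)$ cancels the poles at coinciding strings of equal length.

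By \eqref{tele}, the only poles of $\Phi$ outside the unit circle are $y_j^+/x^2$ and $z_i^+/s$. The two cases therefore add up to the integral of $\eta^n\Phi\,d\eta/(2\pi i\eta)$ over a large circle, minus the residues at $\eta=z_i^+/s$. From \eqref{zeta},
\begin{equation*}
-c_1K(Z,Y)\mathop{\rm Res}_{\eta=z_i^+/s}\eta^n\Phi\,\frac{d\eta}\eta=s^{-n}(z_i^+)^n\,K(Z\setminus z_i^+,Y)\prod_{z\in Z\setminus z_i^+}\zeta(z_i^+/z).
\end{equation*}
Expand $\Phi=\sum_n\Phi_n\eta^{-n}$ at infinity. Comparing with \eqref{left}, we obtain
\begin{equation}\label{ward}
K(e_n*f)=s^{-n}\,e_n*Kf+c_1\int DY\,K(Z,Y)\,\Phi_n(Z,Y)\,f(Y).
\end{equation}

Each $\Phi_n$ is a polynomial, symmetric in $Z$ and in $Y$. Starting from \eqref{E}, induction on the number of variables of $f$ shows that every component of $Kf$ is the restriction of an element of $\A$. By analytic continuation, the same element gives $Kf$ on the original contour. Finally,
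\begin{equation*}
\Phi_n=0\quad(n<0),\qquad\Phi_0=1,\qquad c_1\Phi_1=\beta\Big(s\sum_{z\in Z}z-\sum_{y\in Y}y\Big).
\end{equation*}
Substituting these into \eqref{ward} gives \eqref{w1}, \eqref{w2} and \eqref{w3}.

\end{document}
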